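\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Rc}{\check{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\epsilon}
\newcommand{\ot}{\otimes}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bV}{\overline{V}}
\newcommand{\bW}{\overline{W}}

\title[Boundary qKZ equations for all simple Lie algebras]{Integral solutions to boundary quantum Knizhnik-Zamolodchikov equations for all simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
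We solve the boundary quantum Knizhnik-Zamolodchikov equations by $q$-hypergeometric integrals for an arbitrary untwisted quantum affine algebra. The equations take values in any tensor product of finite-dimensional simple modules. The two K-matrices preserve weights and have the same type. The main ingredient is a formula for off-shell boundary Bethe vectors which is uniform in the Lie algebra. For generic step size we obtain a basis of solutions from the integrals and their images under the quantum group of finite type that commutes with the equations.
\end{abstract}

\maketitle

\section{Introduction}

Cherednik \cite{Ch} attached a holonomic system of difference equations to each affine root system. In type C these are the boundary quantum Knizhnik-Zamolodchikov (qKZ) equations. They govern correlation functions and form factors of integrable models with reflecting ends \cite{Sk,JKKMW}.

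Let $\g$ be a complex simple Lie algebra and $U$ its quantum loop algebra. A finite-dimensional simple $U$-module $V$ has spectral shifts $V(z)$, and a mirror image $\bV$ obtained by inverting its Drinfeld roots. The bulk data of the equations are the normalized intertwiners $\Rc_{W,V}:W\ot V\to V\ot W$. The boundary data are two families of maps $K_V(z),K'_V(z):V(z)\to\bV(1/z)$. With the spectral parameters absorbed in the modules, they obey the right and left reflection equations
\begin{align}
(1\ot K_V)\Rc_{V,\bW}(1\ot K_W)\Rc_{W,V}&=\Rc_{\bV,\bW}(1\ot K_W)\Rc_{W,\bV}(1\ot K_V),\label{REr}\\
(K'_V\ot1)\Rc_{\bW,V}(K'_W\ot1)\Rc_{V,W}&=\Rc_{\bW,\bV}(K'_W\ot1)\Rc_{\bV,W}(K'_V\ot1).\label{REl}
\end{align}
Fix simple modules $V_1,\dots,V_N$ and a step size $p=\sigma^2$ with $0<|p|<1$. The boundary qKZ equations for a meromorphic function $\Psi$ on $(\C^\times)^N$ with values in $V_1\ot\dots\ot V_N$ read
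\begin{equation}\label{bqKZ}
\Psi(z_1,\dots,z_r/p,\dots,z_N)=\cA_r(z)\Psi(z),\qquad 1\le r\le N,
\end{equation}
where
\begin{equation}\label{transport}
\begin{aligned}
\cA_r(z)={}&R_{r,r-1}\bigl(\tfrac{z_r}{pz_{r-1}}\bigr)\cdots R_{r1}\bigl(\tfrac{z_r}{pz_1}\bigr)\,K'_{\bV_r}(\sigma/z_r)\\
&\times R_{1\bar r}(z_1z_r)\cdots R_{r-1,\bar r}(z_{r-1}z_r)R_{r+1,\bar r}(z_{r+1}z_r)\cdots R_{N\bar r}(z_Nz_r)\\
&\times K_{V_r}(z_r)\,R_{rN}\bigl(\tfrac{z_r}{z_N}\bigr)\cdots R_{r,r+1}\bigl(\tfrac{z_r}{z_{r+1}}\bigr).
\end{aligned}
\end{equation}
Here $R$ is $\Rc$ followed by the flip, and $\bar r$ refers to the factor $\bV_r$.

For $\g=\mathfrak{sl}_2$ and diagonal K-matrices, Reshetikhin, Stokman and Vlaar found Jackson integral solutions \cite{RSV1,RSV2} and then a basis of integral solutions \cite{RSV3}, in parallel with the theory of Tarasov and Varchenko for the ordinary qKZ equations \cite{TV1,TV2}. In \cite[\S1.2]{RSV3} they ask for integral solutions and bases for other R- and K-matrices. In higher rank, particular solutions come from vertex operators at level one \cite{KQ}. For equations attached to affine Hecke algebras there are power series solutions \cite{St}, as well as particular polynomial and integral solutions \cite{SV,Mi}. We know of no complete system of integral solutions in the literature for $\g$ of rank greater than one.

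One obstacle is the integrand. The proofs for $\mathfrak{sl}_2$ rest on an expansion of Sklyanin's Bethe vectors as a sum of ordinary Bethe vectors over sign changes, derived from the commutation relations of a $2\times2$ monodromy matrix. In higher rank, boundary Bethe vectors have been built by nesting, see \cite{BR} for $\mathfrak{gl}_m$, and this depends on the Lie algebra. See also \cite{Mo} for recent work on weight functions of types B and C. The K-matrices themselves, on the other hand, are available for all $\g$ and all simple modules by the work of Appel and Vlaar \cite{AV}.

\subsection{Summary of main results}
We treat all $\g$, all finite-dimensional simple modules and all deformation parameters $q$ that are not roots of unity. The part of the diagonal K-matrices is played by the K-matrices that preserve weights.

Theorem \ref{thm:Bethe} gives the boundary Bethe vectors for \emph{every} family of weight-preserving solutions of \eqref{REr} or \eqref{REl}. For \eqref{REr} they are
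\[
\cB_V(x)=\sum_{\eps\in\{\pm1\}^M}\sgn(\eps)\,c(x^\eps)\,B_V(x^\eps),
\]
where $B_V$ is the ordinary Bethe vector and $c$ is an explicit product. The boundary enters only through one polynomial of degree at most one for each simple root.

The quantum affine symmetric pairs of restricted rank one provide such families. They have a discrete invariant, the \emph{type}, which is a dominant coweight whose value on the highest root is at most $2$. Type $0$ is the $U_q(\g)$-invariant boundary. For $\mathfrak{sl}_m$ the fundamental coweights give the usual one-parameter families of diagonal K-matrices. Theorem \ref{thm:main} states that, for two boundaries of the same type, integrals of $\cB_V(x)$ against an explicit product of $p$-shifted factorials solve \eqref{bqKZ}. The contours are infinite unions of small tori. The integrals converge absolutely for $|q|>1$ and small $p$, and are defined by analytic continuation otherwise. The equations commute with a quantum group $U_X$ of finite type, and for all $p$ outside a countable set the $U_X$-translates of the integrals contain a basis of solutions.

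We use several ideas from elsewhere. Ordinary Bethe vectors are extracted from a Gauss factor of the universal R-matrix, following \cite{EKP}. Writing them as matrix elements of an R-matrix with an auxiliary module goes back to \cite{TV1,AO}. We apply this to Sklyanin's double row monodromy matrix. The sum over signs then comes from the pair structure of integrable boundary states, which is familiar from \cite{GZ,GP}. As in \cite{TV2,RSV3}, completeness is read off from asymptotics.

\subsection{Open problems}
We do not treat K-matrices that change weights. Nor do we treat two boundaries of different types, for which already the one-site equations can be irregular at $z=0$. Our modules are finite-dimensional, so the statement for Verma modules in \cite{RSV3} is not a special case of ours. Finally, we do not determine the exceptional step sizes. This calls for a determinant formula.

\subsection{Outline}
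Section \ref{sec:data} collects the facts that we quote. In Section \ref{sec:integrals} we define the integrals and state the theorems, and Section \ref{sec:proof} proves the main one. Appendix \ref{app:asympt} establishes a relation among the boundary parameters. Appendices \ref{app:ordinary} and \ref{app:boundary} prove the statements on ordinary and boundary Bethe vectors.

\section{Representation theory and integrable data}\label{sec:data}

\subsection{The quantum loop algebra}
Let $\alpha_i$ ($i\in I$) be the simple roots of $\g$ and $\vartheta$ the highest root. Short roots have square length $2$. Put $b_{ij}=(\alpha_i,\alpha_j)$. Fix $q\in\C^\times$, not a root of unity, with a choice of logarithm, and put $q_i=q^{b_{ii}/2}$. The algebra $U$ has Chevalley generators $e_j,f_j,k_j^{\pm1}$ ($j\in I\cup\{0\}$) with
\[
\Delta(e_j)=e_j\ot1+k_j\ot e_j,\qquad\Delta(f_j)=f_j\ot k_j^{-1}+1\ot f_j.
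\]
It also has Drinfeld generators $e_{i,r},f_{i,r},h_{i,r}$, with $e_{i,0}=e_i$ and $f_{i,0}=f_i$, and the corresponding triangular decomposition $U=U^-U^0U^+$. The Cartan currents are
\[
\phi_i^\pm(x)=k_i^{\pm1}\exp\Bigl(\pm(q_i-q_i^{-1})\sum_{r>0}h_{i,\pm r}x^{\mp r}\Bigr).
\]

All modules are finite-dimensional of type $1$. In $V(z)$ the generators $e_0,f_0$ are rescaled by $z,z^{-1}$. A module $Z$ is the sum of the generalized joint eigenspaces $Z_m$ of the $\phi_i^\pm(x)$. The eigenvalue $m$, called an $\ell$-weight, is an $I$-tuple of rational functions. A simple module $V$ has a highest vector $v$, whose $\ell$-weight is
\[
\psi^V_i(x)=\prod_{\rho\in P_i(V)}\frac{q_ix-\rho}{x-q_i\rho}.
\]
The multisets $P_i(V)\subset\C^\times$ of Drinfeld roots classify the simple modules. We define $\bV$ by $\psi_i^{\bV}(x)=\psi_i^V(1/x)^{-1}$. The fundamental module $L_i$ has $P_i=\{1\}$ and no other Drinfeld roots, so $\overline{L}_i=L_i$. We use $v$, $\psi^V$ and $P_i(V)$ for tensor products of simple modules as well. Such a product is simple for generic spectral parameters. Throughout, \emph{generic} means outside a countable union of hypersurfaces.

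Put
\[
\zeta_{ij}(x)=\frac{x-q^{-b_{ij}}}{x-1},\qquad A_{j,y}=\Bigl(\frac{q^{b_{ij}}x-y}{x-q^{b_{ij}}y}\Bigr)_{i\in I}=\Bigl(\frac{\zeta_{ij}(x/y)}{\zeta_{ij}(y/x)}\Bigr)_{i\in I}.
\]
The $A_{j,y}$ are multiplicatively independent. We use two standard facts.
\begin{enumerate}
\item[(F1)] \cite{FR,Y} The generator $e_{i,r}$ maps $Z_m$ to $\bigoplus_yZ_{mA_{i,y}}$, and $f_{i,r}$ maps it to $\bigoplus_yZ_{mA_{i,y}^{-1}}$. The component belonging to $y$ is $y^r$ times a polynomial in $r$. This polynomial is constant if both spaces are one-dimensional.
\item[(F2)] \cite{Da} The element $\Delta(h_{i,r})-h_{i,r}\ot1-1\ot h_{i,r}$ strictly lowers the weight of the first tensor factor and raises that of the second. In particular, the $\ell$-weights of a tensor product are the products of those of the factors.
\end{enumerate}

\subsection{R-matrices}
The universal R-matrix factorizes as $\cR=\cR^+\cR^0\cR^-\cR^\infty$, see \cite{KT,Da} and the summary in \cite[\S7]{FH}. The factor $\cR^\infty$ acts by $q^{-(\mu,\nu)}$ on a pair of vectors of weights $\mu,\nu$. Each other factor is $1$ plus a series of terms $E\ot F$, where $E$ is a polynomial in the $e_j$ and $F$ a polynomial in the $f_j$ of the same nonzero multidegree. In degree one these terms add up to $-\sum_j(q_j-q_j^{-1})e_j\ot f_j$, with $q_0=q^{(\vartheta,\vartheta)/2}$. The weight of $E$ is positive in $\cR^+$ and negative in $\cR^-$. Moreover
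\[
\cR^+=\sum_kE_k\ot F_k\quad\text{with } E_k\in U^+,
\]
and its part of weight $\alpha_i$ is $-(q_i-q_i^{-1})\sum_{r\ge0}e_{i,r}\ot f_{i,-r}$. Finally,
\[
\cR^0=\exp\Bigl(-\sum_{r>0}\sum_{i,j\in I}\frac{r(q_i-q_i^{-1})(q_j-q_j^{-1})}{q^r-q^{-r}}\,\widetilde b_{ij}(q^r)\,h_{i,r}\ot h_{j,-r}\Bigr),
\]
where $\widetilde b(q)$ is the inverse of the matrix of $q$-numbers $[b_{ij}]_q$. Substituting the $\ell$-weight $A_{i,y}$ in the first leg of $\cR^0\cR^\infty$ gives $\phi_i^-(y)$. Hence:
\begin{enumerate}
\item[(F3)] For $\omega$ in any module $Z$ we have $\cR(\omega\ot v)=\cR^+(\mathcal D_V\omega\ot v)$, where $\mathcal D_V$ is a series with coefficients in $U^0$. When $m$ is multiplied by $A_{i,y}$, the eigenvalue of $\mathcal D_V$ on $Z_m$ is multiplied by $\psi_i^V(y)$.
\end{enumerate}

For simple $W,V$ the flip composed with $\cR$, normalized to preserve highest vectors, is an intertwiner $\Rc_{W(t),V(z)}$. It is rational in $t/z$ and inverse to $\Rc_{V(z),W(t)}$, see \cite[Ch.~9]{EFK}. For tensor products of simple modules, $\Rc$ is the product of these intertwiners.

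\subsection{Gradations and subalgebras of finite type}\label{sec:levi}
Let $o$ be a rational coweight such that the numbers $o_i=(\alpha_i,o)$ and $o_0=1-(\vartheta,o)$ are nonnegative. Put $X=\{j\mid o_j=0\}$. The subalgebra $U_X$ generated by all $k_i^{\pm1}$ and by the $e_j,f_j$ ($j\in X$) is a quantum group of finite type. Its root system $\Delta_X$ consists of the roots $\alpha$ of $\g$ with $(\alpha,o)\in\Z$. Let $\Delta_X^+$ consist of those that are positive for $\g$, let $\rho_X$ be their half sum, and put $Q_X^+=\Z_{\ge0}\Delta_X^+$.

Every $U$-module $V$ is a direct sum of simple $U_X$-modules $L^X_\mu$. We label them by their highest weights $\mu$ with respect to $\Delta_X^+$, and call a weight \emph{$X$-dominant} if it is dominant for $\Delta_X^+$. Let $V_{>\mu}$ be the sum of the weight spaces of weight greater than $\mu$ in the dominance order of $\g$. Then $U_XV_{>\mu}$ is the sum of the isotypic components with highest weight greater than $\mu$.

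For $V$ of highest weight $\lambda$, let $T_z$ act on $V_{\lambda-\beta}$ by $z^{-(\beta,o)}$. Let $V[z]$ be $V(z)$ with the action conjugated by $T_z$. On $V[z]$ the generators $e_j,f_j$ are rescaled by $z^{o_j},z^{-o_j}$. Thus on $W[t]\ot V$ each factor of $\cR$ is a series in nonnegative powers of $t$, with constant term in the image of $U_X\ot U_X$. In particular, if $\Rc^X$ is the braiding of $U_X$-modules, then up to nonzero scalars
\begin{equation}\label{Rlimits}
\lim_{t\to0}\Rc_{W[t],V}=\Rc^X_{W,V},\qquad\lim_{t\to\infty}\Rc_{W[t],V}=(\Rc^X_{V,W})^{-1}.
\end{equation}

\subsection{K-matrices}
\begin{defi}
A right \textup(left\textup) boundary is a family of generically invertible rational maps $K_V(z):V(z)\to\bV(1/z)$, one for each simple module $V$, which preserve weights and highest vectors and satisfy \eqref{REr} \textup(respectively \eqref{REl}\textup).

Let $n$ be a dominant coweight with $(\vartheta,n)\le2$, and take $o=n/2$. A boundary is standard of type $n$ if each $K_V(z)$, regarded as a map $V[z]\to\bV[1/z]$, commutes with $U_X$ and has an invertible limit as $z\to0$.
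\end{defi}

Standard boundaries of every type exist. This follows from the theorem of Appel and Vlaar \cite[\S\S4--5]{AV}, which we recall. A generalized affine Satake diagram $(X,\tau)$ determines coideal subalgebras of $U$ and an automorphism $\iota_q$. The latter is composed of the Chevalley involution, $\tau$, and a braid operator for the longest element $w_X$. Fix a $\tau$-invariant gradation. For each simple $V$ the quasi-K-matrix gives a map from $V$ at spectral parameter $z$ to the pullback of $V$ by $\iota_q^{-1}$ at spectral parameter $1/z$. This map is a power series in $z$ with invertible constant term, and it is rational up to a scalar. These maps intertwine the coideal subalgebra and satisfy the reflection equation.

In our situation the point reflection in $o$ preserves the affine root system, since $2o$ is a coweight. Composed with $w_X$ it preserves the fundamental alcove, so it defines a diagram involution $\tau$. The pair $(X,\tau)$ is a generalized Satake diagram, the gradation $V[z]$ is $\tau$-invariant, and $-w_X\tau$ is the identity on the weights of $\g$. Hence the coideal subalgebra contains all $k_i^2$, as well as $e_j,f_j$ for $j\in X$. The extended affine braid group fixes the isomorphism class of every simple module \cite{Be}. The Chevalley involution, composed with the opposition involution of $\g$, inverts Drinfeld roots up to a universal shift \cite{CP}. So the pullback of $V$ is $\bV$ up to this shift, which is removed by rescaling $z$. This gives standard boundaries on one side. The inverse transposes of the K-matrices of the dual modules give, after another rescaling, standard boundaries on the other side.

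For $\g=\mathfrak{sl}_2$ and $n$ the fundamental coweight, $X$ is empty and one obtains the diagonal K-matrices used in \cite{RSV3}, written in another gradation.

\subsection{Boundary qKZ equations}
Write $V(z)=V_1(z_1)\ot\dots\ot V_N(z_N)$ for $z\in(\C^\times)^N$. Let $\lambda_r$ be the highest weight of $V_r$ and $\lambda=\sum_r\lambda_r$. The operator \eqref{transport} moves $V_r(z_r)$ to the right end and reflects it to $\bV_r(1/z_r)$. It then moves this factor to the left end, reflects it to $V_r(z_r/p)$, and returns it to its place. If both boundaries are standard of type $n$, every step commutes with $U_X$. Then $U_X$, acting on $\Psi(z)$ through $V(z)$, maps solutions to solutions.

\section{Integral solutions of the boundary qKZ equations}\label{sec:integrals}

\subsection{Bethe vectors}
We work with tuples $x=(x_1,\dots,x_M)$ in which $x_a$ carries a colour $i_a\in I$. For $J\subset\{1,\dots,M\}$ let $x_J$ be the subtuple and $\beta_J=\sum_{a\in J}\alpha_{i_a}$. Write $\beta_x$ for the full sum. Colour indices of functions are suppressed, and a function of a tuple means the product over its entries. For instance, $A(x_J)=\prod_{a\in J}A_{i_a,x_a}$ and $\zeta(x_J/x_{J'})=\prod_{a\in J,\,b\in J'}\zeta_{i_ai_b}(x_a/x_b)$. We abbreviate $f(x)f(x^{-1})$ to $f(x^{\pm1})$.

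The shuffle realization \cite{En} assigns to $E\in U^+$ a rational function $E(x)$, linear in $E$ and zero if $E$ has a weight other than $\beta_x$. It is determined by
\[
e_{i,r}(x_1)=x_1^r,\qquad(EE')(x)=\sum_{J\sqcup J'}E(x_J)E'(x_{J'})\,\zeta(x_J/x_{J'}).
\]
The \emph{ordinary Bethe vector} is
\begin{equation}\label{Bdef}
B_V(x)=\sum_kE_k(x)F_kv.
\end{equation}
For example,
\begin{equation}\label{Bone}
B_{L_i(z)}(x_1)=\frac{(q_i^2-1)z}{x_1-q_iz}\,f_iv\qquad(i_1=i).
\end{equation}
For $y\in(\C^\times)^M$ we write $\oint_y$ for $(2\pi\sqrt{-1})^{-M}$ times the integral over the torus $|x_a-y_a|=\varepsilon_a$, where $1\gg\varepsilon_1\gg\dots\gg\varepsilon_M$. This is an iterated residue, with $x_M$ taken first.

\begin{prop}\label{prop:B}
Let $V=V_1(z_1)\ot\dots\ot V_N(z_N)$ and $\mu=\lambda-\beta_x$.
\begin{enumerate}
\item[{\bf a.}] The series $B_V(x)$ is the expansion of a rational function, homogeneous of degree $0$ in $(x,z)$. There are polynomials $D_r$, depending only on $V_r$ and with $D_r(0)\ne0$, such that
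\[
B_V(x)\prod_{a,r}D_r(x_a/z_r)\prod_{a<b}(x_a-x_b)
\]
is a Laurent polynomial in $x$ and $z$.
\item[{\bf b.}] We have $\Rc_{V,V'}B_{V\ot V'}=B_{V'\ot V}$ and
\begin{equation}\label{coproduct}
B_{V\ot V'}(x)=\sum_{J\sqcup J'}\psi^{V'}(x_J)\,\zeta(x_{J'}/x_J)\,B_V(x_J)\ot B_{V'}(x_{J'}).
\end{equation}
\item[{\bf c.}] Let $o$ be as in Section \ref{sec:levi} and $S\ne\emptyset$. Then $t^{(\beta_S,o)}B_V(tx_S,x_{S^c})$ has limits as $t\to0$ and as $t\to\infty$. They lie in $U_XV_{>\mu}$, and they vanish unless $\beta_S\in Q_X^+$.
\item[{\bf d.}] If $V$ is simple, then $V_\mu$ is spanned by the vectors
\begin{equation}\label{residues}
\oint_yx^k\,B_V(x)\prod_{a<b}\zeta(x_a/x_b)^{-1}\,\frac{dx}{x}
\end{equation}
for all colourings with $\beta_x=\lambda-\mu$, all $y\in(\C^\times)^M$ and all $k\in\Z^M$.
\end{enumerate}
\end{prop}

Part {\bf b} is the characteristic property of the weight functions of \cite{TV1,EKP}. All four parts are proved in Appendix \ref{app:ordinary}. Our first main result is proved in Appendix \ref{app:boundary}. In it, $x^\eps=(x_a^{\eps_a})_a$ and $\sgn(\eps)=\prod_a\eps_a$ for $\eps\in\{\pm1\}^M$.

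\begin{thm}\label{thm:Bethe}
Let $K$ be a right boundary and $K'$ a left boundary. There are nonzero polynomials $\pi_i,\pi_i'$ of degree at most one such that $K_{L_i}(z)$ and $K'_{L_i}(z)$ act on $f_iv$ by $\pi_i(1/z)/\pi_i(z)$ and $\pi'_i(1/z)/\pi'_i(z)$. Put
\[
c(x)=\prod_a\pi_{i_a}(x_a/q_{i_a})\prod_{a<b}\zeta\Bigl(\frac1{x_ax_b}\Bigr),\qquad c'(x)=\prod_a\pi'_{i_a}(q_{i_a}x_a)\prod_{a<b}\zeta(x_ax_b),
\]
and define the boundary Bethe vectors
\[
\cB_V(x)=\sum_\eps\sgn(\eps)\,c(x^\eps)B_V(x^\eps),\qquad\cB'_V(x)=\sum_\eps\sgn(\eps)\,\frac{c'(x^\eps)}{\psi^V(x^\eps)}B_V(x^\eps).
\]
Then for every simple module $V$ and every tensor product $V_0$ of simple modules,
\begin{align}
(1\ot K_V(z))\,\cB_{V_0\ot V(z)}(x)&=\psi^{V(z)}(x^{\pm1})\;\cB_{V_0\ot\bV(1/z)}(x),\label{covr}\\
(K'_V(z)\ot1)\,\cB'_{V(z)\ot V_0}(x)&=\psi^{V(z)}(x^{\pm1})^{-1}\,\cB'_{\bV(1/z)\ot V_0}(x).\label{covl}
\end{align}
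\end{thm}

\subsection{Weight functions}
From now on $K$ and $K'$ are standard of the same type $n$, and $o=n/2$. Put $n_i=(\alpha_i,n)$. The behaviour at $z=0$ shows that, up to scalars, $\pi_i(z)$ equals $1$, $1-\xi_iz$ or $z$ according as $n_i=0$, $1$ or $2$, with $\xi_i\ne0$. The same holds for $\pi_i'$ with parameters $\xi_i'$. We fix these normalizations.

Write $(a_1,\dots,a_k)_\infty=\prod_j\prod_{m\ge0}(1-a_jp^m)$ and $\theta(u)=(u,p/u)_\infty$. For $n_i=1$ put
\[
g_i(u)=\frac{(q_ipu/\xi_i,\;q_i\sigma\xi_i'u)_\infty}{(\xi_iu/q_i,\;\sigma u/(q_i\xi_i'))_\infty},\qquad\kappa_i=\xi_i/\xi_i'.
\]
For $n_i=0,2$ put $g_i(u)=u^{-n_i/2}$ and $\kappa_i=q_i^2$. Put also
\[
G_{ij}(u)=(1-u)\frac{(pq^{b_{ij}}u)_\infty}{(q^{-b_{ij}}u)_\infty}.
\]
The scalar weight function is
\begin{equation}\label{w}
w(x;z)=\prod_a\Biggl(g(x_a)\prod_{\rho\in P_{i_a}(V(z))}\frac{(pq_{i_a}^{-1}\rho x_a^{\pm1})_\infty}{(pq_{i_a}\rho x_a^{\pm1})_\infty}\Biggr)\prod_{a<b}G(x_b/x_a)\,G(x_ax_b).
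\end{equation}
It is accompanied by the multipliers
\[
\chi_a=\sigma^{n_{i_a}}\,q_{i_a}^2\,\kappa_{i_a}^{-1}\prod_{b<a}q^{2b_{i_ai_b}}.
\]

\subsection{Integration contours}
Let $\Gamma\subset\C^\times$ be the countable group generated by $q$, the $\kappa_i$, the Drinfeld roots of the $V_r$ and the zeros of the $D_r$. A \emph{contour datum} $C$ of weight $\mu$ consists of a colouring with $\beta_x=\lambda-\mu$, sites $r_1,\dots,r_M\in\{1,\dots,N\}$, a point $y\in\Gamma^M$ and exponents $k\in\Z^M$. For each $d\in\Z_{\ge0}^M$ we integrate over a small torus around the point $(z_{r_a}p^{d_a}y_a)_a$, and we set
\begin{equation}\label{Theta}
\Theta_C(z)=\sum_{d\in\Z_{\ge0}^M}s^{|d|}\chi^d\oint_y\eta^k\,w(x;z)\,\cB_{V(z)}(x)\,\frac{d\eta}{\eta}\;\Bigg|_{s=1},\qquad x_a=z_{r_a}p^{d_a}\eta_a.
\end{equation}
Here $|d|=\sum_ad_a$, and the value at $s=1$ is taken by analytic continuation from small $s$. Finally, put
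\[
\Phi_C(z)=\prod_{r=1}^N\frac{\theta(\varphi_rz_r)}{\theta(z_r)},\qquad\varphi_r=q^{2(\lambda_r,\beta_x)}\prod_{a:\,r_a=r}\chi_a^{-1}.
\]
Replacing $z_r$ by $z_r/p$ multiplies $\Phi_C$ by $\varphi_r$.

\subsection{Main result}
Fix a generic point $z^0$. Thus $V=V(z^0)$ is simple and $z^0_r/z^0_{r'}\notin\Gamma$ for $r\ne r'$. Let $v_C\in V_\mu$ be the vector \eqref{residues} with the colours and exponents of $C$, taken at the point $(z^0_{r_a}y_a)_a$.

\begin{thm}\label{thm:main}
Let $\g$ be any simple Lie algebra and $V_1,\dots,V_N$ any simple modules. Let $K,K'$ be standard right and left boundaries of the same type. In {\bf a}--{\bf c}, let $C$ be a contour datum of $X$-dominant weight $\mu$.
\begin{enumerate}
\item[{\bf a.}] Suppose that no positive power of $\sigma$ lies in $\Gamma$. Then \eqref{Theta} defines a meromorphic function on $(\C^\times)^N$. If $|q|>1$ and $|p|$ is small, the series converges absolutely at $s=1$.
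\item[{\bf b.}] For such $\sigma$, the function $\Psi_C=\Phi_C\Theta_C$ solves the boundary qKZ equations \eqref{bqKZ}.
\item[{\bf c.}] The function $\Theta_C(\delta z^0)$ extends holomorphically to a neighbourhood of $(\delta,\sigma)=(0,0)$. Modulo $U_XV_{>\mu}$, its value there is $v_C$ times a nonzero constant.
\item[{\bf d.}] For each $X$-dominant $\mu$ there is a set $\mathcal C_\mu$ of contour data whose vectors $v_C$ form a basis of $V_\mu$ modulo $U_XV_{>\mu}$. Choose such sets. Let $\mathcal U_\mu$ be a set of monomials in the Chevalley generators of $U_X$ that carries the vector of weight $\mu$ in $L^X_\mu$ to a basis of $L^X_\mu$. Then, for all $\sigma$ outside a countable set, the functions
\[
\mathsf u\,\Psi_C\qquad(\mu\ \text{$X$-dominant},\ C\in\mathcal C_\mu,\ \mathsf u\in\mathcal U_\mu)
\]
form a basis of the meromorphic solutions of \eqref{bqKZ} over the field of meromorphic functions invariant under each $z_r\mapsto pz_r$.
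\end{enumerate}
\end{thm}

\begin{rema}
Take $\g=\mathfrak{sl}_2$, $N=M=1$, $V_1=L_1$, $n_1=1$ and $y=q$. Then \eqref{Theta} is a very-well-poised ${}_6\phi_5$ series. By Rogers' summation formula it is a constant multiple of
\[
\frac{(pz/\xi_1,\;\sigma\xi_1'z)_\infty}{(p\xi_1z,\;\sigma z/\xi_1')_\infty}.
\]
In this case \eqref{bqKZ} can be checked by hand.
\end{rema}

\section{Proof of the main result}\label{sec:proof}

Fix a contour datum $C$ of $X$-dominant weight $\mu$. For $\beta=\sum_im_i\alpha_i$ put $\kappa^\beta=\prod_i\kappa_i^{m_i}$ and
\[
\Lambda(\beta)=q^{-(\beta,2\mu+\beta)}\kappa^{-\beta}\in\Gamma.
\]
These numbers will be the growth rates of the series \eqref{Theta}. By Lemma \ref{lem:kappa},
\begin{equation}\label{casimir}
\Lambda(\beta)=q^{-(\beta,\,2\mu+\beta+2\rho_X)}\ne1\qquad\text{for }0\ne\beta\in Q_X^+,
\end{equation}
because $(\beta,2\mu+\beta+2\rho_X)$ is a positive integer.

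\subsection{Meromorphy of the $\Theta_C$}\label{sec:mero}
Let $z$ be generic and $\sigma$ as in part {\bf a}. Let $f(x)$ be a rational function whose denominator is a product of monomials and binomials $x_a-\gamma$, $x_a-\gamma x_b$, $x_ax_b-\gamma$. Put
\[
\langle f\rangle_s=\sum_{d\in\Z^M}s^{|d|}\chi^d\oint_y\eta^k\,w(x;z)f(x)\,\frac{d\eta}\eta,\qquad x_a=z_{r_a}p^{d_a}\eta_a.
\]

\begin{lem}\label{lem:support}
The terms of $\langle f\rangle_s$ vanish when $\min_ad_a$ is sufficiently negative. For $f=\cB_{V(z)}$ they vanish unless all $d_a\ge0$.
\end{lem}

\begin{proof}
Consider the integration over $\eta_a$. Poles involving $x_b$ with $b<a$ lie outside the contour, since $\varepsilon_a\ll\varepsilon_b$. As $z$ is generic, the only other poles of $w$ that matter are $x_a=q_{i_a}\rho p^m$ with $m\ge1$, and $x_a=q^{-b_{i_ai_b}}x_bp^m$ with $b>a$ and $m\ge0$. The function $f$ has finitely many polar hypersurfaces.

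If $\min_ad_a$ is very negative, there is a set $S\ne\emptyset$ such that $d_a$ and $d_a-d_b$ are very negative for all $a\in S$, $b\notin S$. For $a=\max S$ the contour then encloses no pole. For $f=\cB_{V(z)}$ we may take $S=\{a\mid d_a<0\}$, by Proposition \ref{prop:B}{\bf a} and because $p^\Z\cap\Gamma=\{1\}$.
\end{proof}

Write $\psi_r=\psi^{V_r(z_r)}$. We need the integrands
\begin{equation}\label{feps}
f(x)=f_0(x)\,c(x^\eps)\,B_{V^\sharp}(x^\eps).
\end{equation}
Here $f_0$ is $1$ or $\psi_r(x^{\pm1})$, and $V^\sharp$ is a tensor product of simple modules, of highest weight $\lambda$, whose spectral parameters are monomials in $z$ and $p$.

\begin{lem}\label{lem:cone}
Let $S_1\supsetneq\dots\supsetneq S_l\ne\emptyset$ be subsets of $\{1,\dots,M\}$ with indicator vectors $1_{S_j}$. Put $d=d^0+\sum_jm_j1_{S_j}$ and $t_j=\sigma^{m_j}$. For $f$ as in \eqref{feps},
\[
\chi^d\,w(x;z)f(x)=P(t_1,\dots,t_l)\prod_j\Lambda(\beta_{S_j})^{m_j},
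\]
where the function $P$ does not depend on $m$ and, for generic $(\eta,z)$, is holomorphic at $t=0$. Its restriction to $t_j=0$ takes values in $U_XV^\sharp_{>\mu}$ and vanishes unless $\beta_{S_j}\in Q_X^+$.
\end{lem}

\begin{proof}
Since the $S_j$ are nested, each of $x_a$, $x_ax_b$ and $x_a/x_b$ is a constant times a monomial in $t$ or the inverse of such a monomial. So $f_0$ and the factors $\zeta$ in $c(x^\eps)$ are holomorphic at $t=0$. So are the quotients of $p$-shifted factorials whose arguments stay bounded. To the other quotients we apply
\begin{equation}\label{flip}
\frac{(up^{-m})_\infty}{(u'p^{-m})_\infty}=\Bigl(\frac u{u'}\Bigr)^m\frac{\theta(u)}{\theta(u')}\,\frac{(p^{m+1}/u')_\infty}{(p^{m+1}/u)_\infty},
\end{equation}
after writing $G_{ij}(u)=\frac{1-u}{1-q^{b_{ij}}u}\frac{(q^{b_{ij}}u)_\infty}{(q^{-b_{ij}}u)_\infty}$. We collect the resulting exponential factors together with $\chi^d$, leaving aside the powers of $\sigma$ in $\chi^d$. For $S=S_j$ and $\beta=\beta_S$, each unit of $m_j$ contributes
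\[
q^{-2(\lambda,\beta)}\prod_{a\in S}\Bigl(q_{i_a}^2\kappa_{i_a}^{-1}\prod_{b<a}q^{2b_{i_ai_b}}\prod_{b>a,\;b\notin S}q^{2b_{i_ai_b}}\Bigr)=q^{-2(\lambda,\beta)+(\beta,\beta)+2(\beta,\beta_x-\beta)}\kappa^{-\beta},
\]
which is $\Lambda(\beta)$.

Let $i=i_a$. The product $g_i(x_a)\pi_i(x_a^{\eps_a}/q_i)$ is $x_a^{-n_i/2}(x_a^{\eps_a})^{n_i/2}$ times a function holomorphic at $x_a=0$. The dependence of $x_a^{-n_i/2}$ on $d_a$ cancels the power of $\sigma$ that we left aside. It remains to study
\[
B_{V^\sharp}(x^\eps)\prod_a(x_a^{\eps_a})^{(\alpha_{i_a},o)}.
\]
By Proposition \ref{prop:B}{\bf a} this is a finite sum of terms, each a vector times a monomial divided by the displayed denominator. That denominator is a Laurent monomial in $t$ times a function that is holomorphic and nonzero at $t=0$.

Split $S_j=S^+\sqcup S^-$ according to the signs $\eps_a$. As $t_j\to0$, the arguments indexed by $S^+$ tend to $0$ and those indexed by $S^-$ to $\infty$. The order in $t_j$ of each term is the sum of its orders under these two scalings, as one checks on each factor of the denominator. Both orders are nonnegative by Proposition \ref{prop:B}{\bf c}. If both vanish, the term contributes to the limit in Proposition \ref{prop:B}{\bf c} for each of the sets $S^\pm$ that is nonempty. Then its vector lies in $U_XV^\sharp_{>\mu}$, and $\beta_{S^+},\beta_{S^-}\in Q_X^+$.
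\end{proof}

Let $(\eta,z,\sigma)$ vary in a small compact neighbourhood of any point. Sort the entries of $d$, and record for each gap between consecutive entries, and for the smallest entry, either its value or the fact that it exceeds a large threshold. This partitions a shifted orthant into finitely many sets $d^0+\sum_j\Z_{\ge0}1_{S_j}$. If the threshold is large enough, no factor of the denominator of $P$ that involves $t$ vanishes for $|t_j|\le2$. So $P=\sum_\nu P_\nu t^\nu$ converges normally on a neighbourhood of the closed unit polydisc, after multiplication by a nonzero holomorphic function of $(\eta,z,\sigma)$. For small $s$, summation over $m\in\Z_{\ge0}^l$ gives
\begin{equation}\label{geometric}
s^{|d^0|}\sum_{\nu\in\Z_{\ge0}^l}P_\nu\prod_{j=1}^l\bigl(1-s^{|S_j|}\Lambda(\beta_{S_j})\sigma^{\nu_j}\bigr)^{-1}.
\end{equation}
This is meromorphic in $(s,\eta,z,\sigma)$. For $\sigma$ as in part {\bf a}, the factors with $\nu_j>0$ are regular at $s=1$. Factors with $\nu_j=0$ occur only if $\beta_{S_j}\in Q_X^+$, and they are regular by \eqref{casimir}.

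An iterated residue of a meromorphic function is meromorphic in the remaining variables. Hence $\langle f\rangle:=\langle f\rangle_{s=1}$ exists for all $f$ in \eqref{feps}, and $\Theta_C=\langle\cB_{V(z)}\rangle$ is meromorphic in $z$. Moreover, \eqref{Theta} is jointly meromorphic in $z$ and $\sigma$ for $0<|\sigma|<1$. If $|q|>1$, then $|\Lambda(\beta)|<1$ in \eqref{casimir}, so for small $\sigma$ all the geometric series converge at $s=1$. This proves part {\bf a}.

\subsection{The difference equations}
For a tensor product $V^\sharp$ of simple modules put
\[
H_{V^\sharp}(x)=\frac{c(x)\,\psi^{V^\sharp}(x)}{c'(\sigma x)}.
\]
Say that a function $\widetilde w(x)$ is \emph{adapted} to $V^\sharp$ if, for all $a$,
\begin{equation}\label{adapted}
\chi_a\frac{\widetilde w(\dots,px_a,\dots)}{\widetilde w(x)}=\frac{H_{V^\sharp}(x)}{H_{V^\sharp}(\dots,1/(px_a),\dots)}.
\end{equation}
With $i=i_a$, the right hand side equals
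\begin{equation}\label{ratio}
\frac{\pi_i(x_a/q_i)\,\pi_i'(q_i/(\sigma x_a))}{\pi_i(1/(q_ipx_a))\,\pi_i'(q_i\sigma x_a)}\cdot\frac{\psi^{V^\sharp}(x_a)}{\psi^{V^\sharp}(1/(px_a))}\cdot\prod_{b\ne a}\frac{\zeta(x_b^{\pm1}/x_a)}{\zeta(px_ax_b^{\pm1})}.
\end{equation}

The weight function $w(x;z)$ is adapted to $V(z)$. Indeed, the first factor of \eqref{ratio} is $\sigma^{n_i}q_i^2\kappa_i^{-1}g_i(px_a)/g_i(x_a)$. The second comes from the product over $\rho$ in \eqref{w}. The third, together with the remaining part of $\chi_a$, is accounted for by
\[
\frac{G_{ij}(pu)}{G_{ij}(u)}=q^{-b_{ij}}\frac{\zeta_{ij}(1/u)}{\zeta_{ij}(pu)}.
\]

Fix $r$. Let $V_0$ be $V(z)$ with the $r$th factor omitted, and put
\[
V^{(1)}=\bV_r(1/z_r)\ot V_0,\qquad V^{(2)}=V_r(z_r/p)\ot V_0.
\]
For both modules, the first tensor factor contributes $\psi_r(px_a)/\psi_r(1/x_a)$ to \eqref{ratio}. It follows that $\widetilde w=\psi_r(x^{\pm1})w(x;z)$ is adapted to both.

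\begin{lem}\label{lem:switch}
For $V^\sharp=V^{(1)},V^{(2)}$ we have
\[
\bigl\langle\psi_r(x^{\pm1})\,\cB_{V^\sharp}(x)\bigr\rangle=\bigl\langle\psi_r(x^{\pm1})\,H_{V^\sharp}(x)\,\cB'_{V^\sharp(\sigma)}(\sigma x)\bigr\rangle.
\]
\end{lem}

\begin{proof}
Take the term $\eps$ on the left, and replace $d_a$ by $d_a+1$ whenever $\eps_a=-1$. This multiplies the generating series by a power of $s$, which does not affect its regularity or its value at $s=1$. The tuple $x^\eps$ becomes $\widehat x=\sigma^{-1}(\sigma x)^\eps$. Since \eqref{ratio} is invariant under $x_b\mapsto1/x_b$ for $b\ne a$, repeated use of \eqref{adapted} shows that $\chi^d\widetilde w$ gets multiplied by $H_{V^\sharp}(x)/H_{V^\sharp}(\widehat x)$. Finally,
\[
\frac{c(\widehat x)B_{V^\sharp}(\widehat x)}{H_{V^\sharp}(\widehat x)}=\frac{c'((\sigma x)^\eps)}{\psi^{V^\sharp(\sigma)}((\sigma x)^\eps)}\,B_{V^\sharp(\sigma)}((\sigma x)^\eps).
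\]
So we obtain the term $\eps$ on the right.
\end{proof}

We now apply the factors of $\cA_r(z)$ to $\Theta_C(z)=\langle\cB_{V(z)}\rangle$ one after another. By Proposition \ref{prop:B}{\bf b}, the R-matrices only permute the factors in the subscript of $\cB$. So by \eqref{covr}, the vector that arrives at the left end is $\langle\psi_r(x^{\pm1})\cB_{V^{(1)}}\rangle$.

By \eqref{covl}, the operator $K'_{\bV_r}(\sigma/z_r)$ maps $\cB'_{V^{(1)}(\sigma)}(\sigma x)$ to $\cB'_{V^{(2)}(\sigma)}(\sigma x)$ times
\[
\psi_r(1/x)\psi_r(px)=H_{V^{(2)}}(x)/H_{V^{(1)}}(x).
\]
Using Lemma \ref{lem:switch} before and after this step, we get $\langle\psi_r(x^{\pm1})\cB_{V^{(2)}}\rangle$. Therefore
\[
\cA_r(z)\Theta_C(z)=\bigl\langle\psi_r(x^{\pm1})\,\cB_{V(z')}(x)\bigr\rangle,\qquad z'=(z_1,\dots,z_r/p,\dots,z_N).
\]
On the other hand, \eqref{w} gives $w(x;z')=q^{-2(\lambda_r,\beta_x)}\psi_r(x^{\pm1})w(x;z)$. The tori for $z'$ are those for $z$ with $d_a$ lowered by one whenever $r_a=r$. Hence $\Theta_C(z')=\varphi_r^{-1}\cA_r(z)\Theta_C(z)$ for generic $z$, and so identically. This proves part {\bf b}.

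\subsection{Asymptotics}
Put $z=\delta z^0$. For small $\delta$ and $\sigma$ and all $d\ge0$, the only singular hypersurfaces near $\eta=y$ are of the form $\eta_a=y_a$ or $\eta_a/\eta_b=y_a/y_b$. So one fixed torus computes all the integrals in \eqref{Theta}.

Partition $\Z_{\ge0}^M$ into the sets $\{\sum_jm_j1_{S_j}\mid m_j\ge1\}$, and use Lemma \ref{lem:cone} with $d^0=0$. We claim that, for $\eta$ on the torus, $P$ is holomorphic in $(t,\delta,\sigma)$ near the origin. For the $p$-shifted factorials this is visible from \eqref{flip}, applied with $m=d_a-1$ or $m=d_a-d_b$.

For the Bethe vector write $x_a=\delta\widetilde x_a$. By homogeneity, $B_{V(z)}(x^\eps)=B_V(\widehat x)$, where $\widehat x_a$ is $\widetilde x_a$ if $\eps_a=1$ and $\delta^{-2}/\widetilde x_a$ if $\eps_a=-1$. Moreover,
\[
x_a^{-n_i/2}(x_a^{\eps_a})^{n_i/2}=\widetilde x_a^{\,-n_i/2}\,\widehat x_a^{\,n_i/2}.
\]
Thus $\delta$ enters the last step of the proof of Lemma \ref{lem:cone} just as one more variable $t_j$, with $S^+=\emptyset$ and $S^-=\{a\mid\eps_a=-1\}$. This proves the claim. It also shows that the value of $P$ at the origin lies in $U_XV_{>\mu}$, unless $l=0$ and all $\eps_a=1$.

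The sum over $m_j\ge1$, continued to $s=1$, is
\[
\sum_\nu P_\nu\prod_j\frac{\Lambda(\beta_{S_j})\sigma^{\nu_j}}{1-\Lambda(\beta_{S_j})\sigma^{\nu_j}}.
\]
It is holomorphic at $\delta=\sigma=0$, and only $\nu=0$ survives there. So, modulo $U_XV_{>\mu}$, only the term with $d=0$ and $\eps=(1,\dots,1)$ contributes. In this term $G(x_b/x_a)$ tends to $\zeta(x_a/x_b)^{-1}$, and the rest of $w(x;z)c(x)$ tends to a nonzero constant. This proves part {\bf c}.

\subsection{Completeness}
By Proposition \ref{prop:B}{\bf a} and descending induction on $a$, the vector \eqref{residues} vanishes unless every coordinate of the base point lies in $\bigcup_rz_r^0\Gamma$. So the $v_C$ span $V_\mu$ by Proposition \ref{prop:B}{\bf d}, and the sets $\mathcal C_\mu$ exist.

Let $\Theta_C^0$ be the limit in part {\bf c}. Modulo the isotypic components of $V$ with highest weight greater than $\mu$, the vectors $\mathsf u\,\Theta_C^0$ with $C\in\mathcal C_\mu$ and $\mathsf u\in\mathcal U_\mu$ form a basis of the isotypic component of $L^X_\mu$. As $\mu$ varies, they therefore form a basis of $V$.

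A monomial $\mathsf u$ acts on $V(\delta z^0)$ as it does on $V$, up to a power of $\delta$. Hence the determinant of the vectors $\mathsf u\,\Theta_C(z)$ is nonzero at $z=\delta z^0$ for small nonzero $\delta$ and $\sigma$. This determinant is meromorphic in $(z,\sigma)$ by Section \ref{sec:mero}. So for all $\sigma$ outside a countable set it is a nonzero meromorphic function of $z$.

For such $\sigma$, subject also to the condition in part {\bf a}, every meromorphic solution is a unique combination of the $\mathsf u\,\Psi_C$ with meromorphic coefficients. By \eqref{bqKZ} the coefficients are invariant under $z_r\mapsto pz_r$. This proves part {\bf d}. \qed

\appendix

\section{Asymptotics of the K-matrices}\label{app:asympt}

\begin{lem}\label{lem:kappa}
For standard boundaries $K,K'$ of the same type, $\kappa^\beta=q^{(\beta,2\rho_X)}$ for all $\beta\in\Z\Delta_X$.
\end{lem}

\begin{proof}
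Let $K^0_V$ and $K'^0_V$ be the limits at $z=0$ in the gradation $V[z]$. They are $U_X$-module maps. In \eqref{REr} and \eqref{REl}, let both spectral parameters tend to $0$ with fixed ratio. By \eqref{Rlimits} and the naturality of $\Rc^X$, both families of maps
\[
(K^0_V\ot K^0_W)\Rc^X_{W,V},\qquad(K'^0_V\ot K'^0_W)(\Rc^X_{V,W})^{-1}
\]
from $W\ot V$ to $\bV\ot\bW$ intertwine $\Rc_{W,V}$ with $\Rc_{\bV,\bW}$, up to scalars.

Let $\Omega$ act on $L^X_\nu$ by $q^{(\nu,\nu+2\rho_X)}$. Then $\Rc^X_{V,W}\Rc^X_{W,V}=\Delta(\Omega)^{-1}(\Omega\ot\Omega)$, and $\Delta(\Omega)$ commutes with $\Rc$. Put $\mathsf g_V=(K'^0_V)^{-1}K^0_V\Omega$. We conclude that $\mathsf g_W\ot\mathsf g_V$ commutes with $\cR$ on $W(t)\ot V$. No scalar appears, as one sees on highest vectors.

Separating weights and powers of $t$, we find that $\mathsf g_W\ot\mathsf g_V$ commutes with each $e_j\ot f_j$. So there are constants $a_j$ such that, on all simple modules, conjugation by $\mathsf g$ multiplies $f_j$ by $a_j$ and $e_j$ by $a_j^{-1}$. A nontrivial simple module is not isomorphic to a proper shift of itself, so $a_0a^\vartheta=1$. Since $\mathsf g$ commutes with $U_X$, we have $a_j=1$ for $j\in X$. Hence $a^\beta=1$ for $\beta\in\Z\Delta_X$.

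It remains to show that $a_i=\kappa_iq^{-(\alpha_i,2\rho_X)}$ for $i\in I$. If $n_i\ne1$, then $\alpha_i$ is a simple root of $\Delta_X^+$ and both sides are $1$. If $n_i=1$, then $\alpha_i\notin\Z\Delta_X$, so $v$ and $f_iv$ are highest vectors of different $U_X$-summands of $L_i$. The ratio of the eigenvalues on $f_iv$ and $v$ is $q^{-(\alpha_i,2\rho_X)}$ for $\Omega$, and it is $\xi_i/\xi_i'$ for $(K'^0)^{-1}K^0$.
\end{proof}

\section{The ordinary Bethe vectors}\label{app:ordinary}

We prove Proposition \ref{prop:B}.

\subsection{The auxiliary module}
\begin{lem}\label{lem:cube}
Let $x_a/x_b\notin q^\Z$ for $a\ne b$, and suppose that all spaces $Z_{mA(x_J)}$ are one-dimensional. For $\omega\in Z_m$ there is a unique $\omega[x]\in Z_{mA(x)}$ such that, for all $E\in U^+$, the component of $E\omega$ in $Z_{mA(x)}$ is $E(x)\,\omega[x]$. We have
\begin{equation}\label{compose}
\omega[x_J][x_{J'}]=\zeta(x_{J'}/x_J)\,\omega[x_{J\sqcup J'}].
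\end{equation}
Suppose in addition that, whenever $a\notin J$, the $i_a$th entry of $mA(x_J)$ has a pole at $x_a$ and $mA(x_J)A(x_a)^{-1}$ is not an $\ell$-weight of $Z$. Then $\omega\ne0$ implies $\omega[x]\ne0$.
\end{lem}

\begin{proof}
For $M=1$ the first claim is (F1). In general, the component of a word in the $e_{i,r}$ applied to $\omega$ is a sum, over orderings of $x$, of monomials times the vectors $\omega[x_{a_M}]\cdots[x_{a_1}]$. The Drinfeld relation
\[
(x-q^{b_{ij}}y)\,e_i(x)e_j(y)=(q^{b_{ij}}x-y)\,e_j(y)e_i(x),\qquad e_i(x)=\sum_re_{i,r}x^{-r},
\]
shows that such a vector divided by $\prod_{b<b'}\zeta(x_{a_b}/x_{a_{b'}})$ does not depend on the ordering. This quotient is $\omega[x]$, and \eqref{compose} follows. Uniqueness holds because $E(x)\ne0$ for some $E$.

For the last claim we may assume $M=1$. The eigenvalue of $[e_{i,r},f_{i,0}]$ on $Z_m$ is a nonzero constant times the sum of the residues of $m_i(y)y^{r-1}$ over $y\in\C^\times$. So, as a function of $r$, it contains the exponential $x_1^r$. By (F1) this exponential arises only from paths through $mA(x_1)$ or $mA(x_1)^{-1}$, and the second possibility is excluded.
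\end{proof}

For generic $x$ let $W=W_x=\bigotimes_aL_{i_a}(x_a/q_{i_a})$, with highest vector $u$ and dual covector $u^*$. The zeros and poles of the $\ell$-weights of different factors are disjoint. So an $\ell$-weight of $W$ determines the $\ell$-weights of the factors. In the $a$th factor, the weight space $\alpha_{i_a}$ below the top is a line, whose $\ell$-weight is the highest one times $A(x_a)^{-1}$ and has a pole at $x_a$. The weight space $2\alpha_{i_a}$ below the top is zero. Hence all hypotheses of Lemma \ref{lem:cube} hold with $m=\psi^WA(x)^{-1}$.

Let $u_J$ be the vector of $\ell$-weight $\psi^WA(x_J)^{-1}$ with $u_J[x_J]=u$. Write $u_x$ for $u_{\{1,\dots,M\}}$. Since $W=U^-u$, the space $U^+u_J$ is spanned by the $u_{J'}$ with $J'\subset J$. Now (F3) and \eqref{compose} give
\begin{equation}\label{key}
\Rc_{W,V}(u_J\ot v)=\psi^V(x_J)^{-1}\sum_{J'\subset J}\zeta(x_{J\setminus J'}/x_{J'})\,B_V(x_{J'})\ot u_{J\setminus J'}.
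\end{equation}
In particular,
\begin{equation}\label{matrixelement}
B_V(x)=\psi^V(x)\,(1\ot u^*)\,\Rc_{W,V}(u_x\ot v).
\end{equation}

The vector $u_x$ is the unique solution of linear equations with coefficients rational in $x$. The operator $\Rc_{W,V}$ is a product of rational functions of the single ratios $x_a/z_r$, regular at $0$. So for suitable $D_r$, the product $B_V(x)\prod D_r(x_a/z_r)$ is a polynomial in the $1/z_r$ with coefficients rational in $x$. By \eqref{Bdef} each coefficient is a finite combination of the $E_k(x)$ with polynomial coefficients. The $E_k(x)$ have at most simple poles along $x_a=x_b$, and no others in $(\C^\times)^M$. Homogeneity is clear from \eqref{Bdef}. This proves part {\bf a}.

The first claim of part {\bf b} holds by \eqref{Bdef}, because $\Rc$ is a module map preserving highest vectors. Applying \eqref{key} twice to $\Rc_{W,V\ot V'}=(1\ot\Rc_{W,V'})(\Rc_{W,V}\ot1)$ gives \eqref{coproduct}.

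\subsection{Limits}\label{app:limits}
Put $x''=x_S$ and $x'=x_{S^c}$. Let $W''=W_{x''}$ and $W'=W_{x'}$, with highest vectors $u''$ and $u'$. The order of the variables in \eqref{Bdef} is immaterial, so we may use the auxiliary module $W=W''(t)\ot W'$ for $x=(tx'',x')$. Dots will denote terms whose second factor has higher weight. By (F2),
\[
u_x=\nu(t)\,(u_{x''}\ot u_{x'}+\cdots)
\]
for a scalar $\nu(t)$, which we determine first.

The $e_{i,r}$ arise from $e_i$ by commutators with $h_{i,\pm1}$. So by (F2), up to dots, $U^+$ acts on a tensor product through the first factor. Consequently, in $W'\ot W''(t)$ the normalized vector $u_{S^c}$ is $u_{x'}\ot u''$. By \eqref{key}, its image in $W$ is $\psi^{W''(t)}(x')^{-1}u''\ot u_{x'}+\cdots$. Since $u_x[tx'']=\zeta(x'/tx'')u_{S^c}$, we get
\[
\nu(t)=\zeta(x'/tx'')\,\psi^{W''(t)}(x')^{-1}.
\]
This has finite nonzero limits at $t=0$ and $t=\infty$, independent of $x$.

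Next we describe $u_x/\nu(t)$; compare the stable maps of \cite{He}. Let $h=h_{i,r}$ and $h_0=h\ot1+1\ot h$. The intertwining property of $\cR$ gives
\[
(\cR^+)^{-1}\Delta^{\rm op}(h)\,\cR^+=(\cR^0\cR^-\cR^\infty)\,\Delta(h)\,(\cR^0\cR^-\cR^\infty)^{-1}.
\]
The left side is $h_0$ plus terms raising the weight of the first factor. The right side is $h_0$ plus terms lowering it. So both equal $h_0$. Hence
\[
\mathcal J_0=(\cR^\infty)^{-1}(\cR^-)^{-1}\cR^\infty\qquad\text{and}\qquad\mathcal J_\infty=\cR^+_{21}
\]
satisfy $\Delta(h)\mathcal J=\mathcal Jh_0$. As the $\ell$-weight of $u_x$ has multiplicity one, the expansions of $u_x/\nu(t)$ at $t=0$ and $t=\infty$ are $\mathcal J_0(u_{x''}\ot u_{x'})$ and $\mathcal J_\infty(u_{x''}\ot u_{x'})$.

Now pass from $W''(t)$ to $W''[t]$. This multiplies $u_{x''}$ by $t^{-(\beta_S,o)}$ and fixes $u''$. By Section \ref{sec:levi}, $t^{(\beta_S,o)}(T_t\ot1)u_x$ has limits at both ends. They are sums of tensors with first factor in $U_Xu_{x''}$ and second factor of weight at least that of $u_{x'}$. Insert this in \eqref{matrixelement}, with $\Rc_{W,V}=(\Rc_{W''[t],V}\ot1)(1\ot\Rc_{W',V})$. The factor $\Rc_{W',V}$, followed by $u'^*$, produces vectors in $V$ of weight at least $\lambda-\beta_{S^c}>\mu$. By \eqref{Rlimits}, the factor $\Rc_{W''[t],V}$ tends to the flip times an element of $U_X\ot U_X$.

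So the limits in part {\bf c} exist and lie in $U_XV_{>\mu}$. They vanish unless $u''\in U_Xu_{x''}$. In that case $u_{x''}$ has a nonzero component in the simple $U_X$-module with highest vector $u''$, whence $\beta_S\in Q_X^+$. This proves part {\bf c}.

We note the case $S=\{1\}$. Taking $o$ in the interior of the alcove shows that $B_V(x)\to0$ as $x_1\to\infty$. For $o=0$ we have $\mathcal J_0\to1$ as $t\to0$, because the first leg of each term of $\cR^--1$ involves $e_0$. Only the term $e_{i_1}\ot f_{i_1}$ of the limit of $\Rc_{W''(t),V}$ then contributes. Thus
\begin{equation}\label{onevar}
\lim_{x_1\to\infty}B_V(x)=0,\qquad\lim_{x_1\to0}B_V(x)=\gamma\,f_{i_1}B_V(x_2,\dots,x_M)
\end{equation}
with a constant $\gamma\ne0$.

\subsection{Residues}
For a Laurent polynomial $Q(x)$, let $\varrho(Q)$ be the sum over all $y$ of \eqref{residues}, with $Q$ in place of $x^k$. Only finitely many $y$ contribute. Let $V'$ be the span of the $\varrho(Q)$ for all $M$ and all colourings. It contains $v$. Since $V=U^-v$, it suffices to show that $V'$ is stable under the $f_i$ and the $h_{i,\pm1}$.

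Suppose that $Q$ does not involve $x_1$. The sum of the residues in $x_1$ over $\C^\times$ is minus the sum of the residues at $0$ and $\infty$. By \eqref{onevar}, $\varrho(Q)$ is then a nonzero multiple of $f_{i_1}$ applied to the vector $\varrho(Q)$ for the tuple $(x_2,\dots,x_M)$. So $V'$ is stable under the $f_i$.

The vector \eqref{key} with $J=\{1,\dots,M\}$ is an eigenvector of $\Delta(h)$ for $h=h_{i,\pm1}$. Applying $1\ot u^*$ and using (F2), we get
\[
hB_V(x)=Q_h(x)B_V(x)+\sum_{J\ne\emptyset}\zeta(x_J/x_{J^c})\,N_J(x)\,B_V(x_{J^c})
\]
with a Laurent polynomial $Q_h$. The entries of the operator $N_J(x)$ are matrix elements $u^*(E'u_J)$ with $E'\in U$. By the triangular decomposition, they are combinations of functions $E(x_J)$, $E\in U^+$, with Laurent polynomial coefficients.

Divide the term $J$ by $\prod_{b<b'}\zeta(x_b/x_{b'})$ and let $a=\max J$. The factors $\zeta(x_a/x_b)$ with $b>a$ cancel. All remaining poles in $x_a$ involve some $x_b$ with $b<a$, so they lie outside the contour of $x_a$. This term therefore integrates to zero. Hence $h\varrho(Q)=\varrho(Q_hQ)$, which proves part {\bf d}. \qed

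\section{The boundary Bethe vectors}\label{app:boundary}

We prove Theorem \ref{thm:Bethe}. Here the boundaries need not be standard. We absorb the generic spectral parameter $z$ in $V$.

\subsection{Reduction to one site}
Let $J,J'$ be complementary, and let $\eps$ run over signs for $J$ only. By \eqref{coproduct},
\begin{align*}
\cB_{V_0\ot V}(x)&=\sum_{J,\eps}\sgn(\eps)\,c(x_J^\eps)\,\psi^V(x_J^\eps)\,\zeta(x_{J'}^{\pm1}/x_J^\eps)\;B_{V_0}(x_J^\eps)\ot\cB_V(x_{J'}),\\
\cB'_{V\ot V_0}(x)&=\sum_{J,\eps}\sgn(\eps)\,\frac{c'(x_J^\eps)\,\zeta(x_J^\eps x_{J'}^{\pm1})}{\psi^V(x_J^\eps)\,\psi^{V_0}(x_J^\eps)}\;\cB'_V(x_{J'})\ot B_{V_0}(x_J^\eps).
\end{align*}
Since $\psi^V(x_J^\eps)=\psi^V(x_J^{\pm1})\psi^{\bV}(x_J^\eps)$, it is enough to prove \eqref{covr} and \eqref{covl} for trivial $V_0$.

Both identities are rational in $x$. So we may take $x$ generic and, after multiplying it by a generic scalar, assume that $K_W:W\to\bW$ and $K'_{\bW}:\bW\to W$ are defined for $W=W_x$.

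Let $Y$ be the dual of $\bW$, with module maps $\ev:Y\ot\bW\to\C$ and $\mathrm{coev}:\C\to\bW\ot Y$. Let $\bar u$ be the highest vector of $\bW$ and $\bar u^*\in Y$ the dual lowest vector. By (F2), $\bar u^*\ot\bar u$ is an eigenvector of $U^0$, and $\ev$ does not vanish on it. So $\bar u^*$ has $\ell$-weight $1/\psi^{\bW}$, whose poles are the $1/x_a$.

Let $Z$ be $Y\ot W$ or $W\ot Y$, and put $m_0=\psi^W/\psi^{\bW}$. The module $Z$ is a tensor product of $2M$ fundamental modules, whose $\ell$-weights have disjoint zeros and poles. As for $W_x$, all hypotheses of Lemma \ref{lem:cube} hold for the $2M$-tuple $(x,x^{-1})$ and $m=m_0A(x)^{-1}$.

Call an $\ell$-weight $m_0\prod A_{i,y}^{\nu_{i,y}}$ \emph{paired} if $\nu_{i,y}+\nu_{i,1/y}=0$ for all $i,y$. Normalize the operator $\mathcal D_V$ of (F3) on $Z$ to be $1$ on $Z_{m_0}$. It is then rational in $z$, being a normalized matrix element of $\Rc_{Z,V}$. Its eigenvalue for this $\ell$-weight is $\prod\psi_i^V(y)^{\nu_{i,y}}$, so the ratio of the eigenvalues of $\mathcal D_V$ and $\mathcal D_{\bV}$ is
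\begin{equation}\label{paired}
\prod_{i,y}\psi_i^V(y)^{\nu_{i,y}+\nu_{i,1/y}}.
\end{equation}
Take $V=L_i(z)$ and look at zeros and poles in $z$. Since $q$ is not a root of unity, \eqref{paired} equals $1$ for all $V$ exactly when the $\ell$-weight is paired.

\subsection{The right boundary}
Let $Z=Y\ot W$. Define the boundary state $\mathsf b=\ev\circ(1\ot K_W):Z\to\C$, which is supported in weight zero. Equation \eqref{REr} says that $1\ot K_V$ intertwines Sklyanin's operator
\[
\mathcal T_V=\Rc_{V,\bW}(1\ot K_W)\Rc_{W,V}
\]
with $\mathcal T_{\bV}$. Since $\ev$ is a module map, $(\ev\ot1)(1\ot\mathcal T_V)$ is a scalar multiple of $(1\ot\mathsf b)\Rc_{Z,V}$. The scalar is fixed by the fact that $\bar u^*\ot u\ot v$ is sent to $v$. So by (F3), for every $\omega\in Z$ the vectors
\begin{equation}\label{tV}
t_V(\omega)=\sum_k\mathsf b(E_k\mathcal D_V\omega)\,F_kv\qquad\text{satisfy}\qquad K_Vt_V(\omega)=t_{\bV}(\omega).
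\end{equation}
We use this for three kinds of $\omega$.

First let $\omega$ have weight zero. Then \eqref{tV} reads $\mathsf b\,\mathcal D_V=\mathsf b\,\mathcal D_{\bV}$. The operators $\mathcal D_V$ and $\mathcal D_{\bV}$ commute, so their difference is invertible on each $Z_m$ where their eigenvalues differ. By \eqref{paired}, $\mathsf b$ vanishes on $Z_m$ unless $m$ is paired.

Next let $\omega\ne0$ have $\ell$-weight $m_0A(x)^{-1}$. The paired $\ell$-weights that $U^+$ can reach from it are the $m_0A(x)^{-1}A(x^\eps)$. Lemma \ref{lem:cube} therefore gives
\begin{equation}\label{signsum}
t_V(\omega)=\psi^V(x)^{-1}\sum_\eps c_\eps B_V(x^\eps),\qquad c_\eps=\mathsf b(\omega[x^\eps]).
\end{equation}
The $c_\eps$ do not depend on $V$. Moreover $c_{(1,\dots,1)}\ne0$, because $\omega[x]$ is a nonzero multiple of $\bar u^*\ot u$.

Finally we compute the $c_\eps$. Fix an index $a$ of colour $i$, and fix all signs except $\eps_a$. Let $x'$ be $x^\eps$ with the $a$th entry removed. Write $c_+,c_-$ for the two coefficients, and put
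\[
C_+=\zeta(x_a/x')\,c_+,\qquad C_-=\zeta(x_a^{-1}/x')\,c_-.
\]
By \eqref{compose}, $t_V(\omega[x'])$ equals
\[
\psi^V(x_a)^{-1}\bigl(C_+B_V(x_a)+C_-B_V(1/x_a)\bigr)
\]
times a nonzero factor which is the same for $V$ and $\bV$. For $V=L_i(z)$, formula \eqref{Bone} turns this expression into
\begin{equation}\label{test}
\frac{(q_i^2-1)\,\pi(z)}{q_i(z+z^{-1})-q_i^2x_a-x_a^{-1}}\,f_iv,
\end{equation}
where $\pi(z)=C_+(x_a^{-1}-q_iz)+C_-(x_a-q_iz)$. The denominator is invariant under $z\mapsto1/z$. So \eqref{tV} says that $\pi(z)K_{L_i}(z)f_iv=\pi(1/z)f_iv$.

For $M=1$ we have $\pi\ne0$, which proves the existence of $\pi_i$. For any $M$, the quotient $\pi/\pi_i$ has degree at most one and is invariant under $z\mapsto1/z$, so it is constant. Evaluating at $z=x_a/q_i$ and $z=1/(q_ix_a)$, we find that $(C_+,C_-)$ is a multiple of
\[
\bigl(\pi_i(x_a/q_i),\;-\pi_i(x_a^{-1}/q_i)\bigr).
\]
This says exactly that $c_\eps/(\sgn(\eps)c(x^\eps))$ does not change when $\eps_a$ is reversed. So this quotient is a nonzero constant, and \eqref{signsum} is this constant times $\psi^V(x)^{-1}\cB_V(x)$. Since $\psi^V(x)/\psi^{\bV}(x)=\psi^V(x^{\pm1})$, equation \eqref{tV} becomes \eqref{covr}.

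\subsection{The left boundary}
Now let $Z=W\ot Y$. The boundary state is the vector $\mathsf b'=(K'_{\bW}\ot1)\,\mathrm{coev}(1)\in Z$. By (F2), $u^*\ot\bar u$ is an eigencovector of $U^0$ with $\ell$-weight $m_0$. Its value on $\mathsf b'$ is $1$, so $\mathsf b'$ has a nonzero component in $Z_{m_0}$.

Equation \eqref{REl} says that $K'_V\ot1$ intertwines $\mathcal T'_V=\Rc_{W,V}(K'_{\bW}\ot1)\Rc_{V,\bW}$ with $\mathcal T'_{\bV}$. The vector $(\mathcal T'_V\ot1)(v\ot\mathrm{coev}(1))$ is a scalar multiple of $\Rc_{Z,V}(\mathsf b'\ot v)$, and applying $u^*\ot\bar u$ fixes the scalar. Hence for every $\omega^*\in Z^*$ the vectors
\[
t'_V(\omega^*)=\sum_k\omega^*(E_k\mathcal D_V\mathsf b')\,F_kv\qquad\text{satisfy}\qquad K'_Vt'_V(\omega^*)=t'_{\bV}(\omega^*).
\]

In weight zero this gives $\mathcal D_V\mathsf b'=\mathcal D_{\bV}\mathsf b'$, so $\mathsf b'$ has only paired components. Let $\omega^*\ne0$ be supported on the line of $\ell$-weight $m_0A(x^{-1})$, and let $\mathsf b'_\eps$ be the component of $\mathsf b'$ of $\ell$-weight $m_0A(x^{-1})A(x^\eps)^{-1}$. Then
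\[
t'_V(\omega^*)=\psi^V(x^{-1})\sum_\eps c'_\eps\frac{B_V(x^\eps)}{\psi^V(x^\eps)},\qquad c'_\eps=\omega^*(\mathsf b'_\eps[x^\eps]),
\]
and $c'_{(-1,\dots,-1)}\ne0$ by Lemma \ref{lem:cube}.

With $a$ and $x'$ as before, use the covector $\omega\mapsto\omega^*(\omega[x'])$ on the line of $\ell$-weight $m_0A(x^{-1})A(x')^{-1}$. Put $C_+=\zeta(x'/x_a)c'_+$ and $C_-=\zeta(x'x_a)c'_-$. Up to a factor that is the same for $V$ and $\bV$, the resulting vector is
\[
\psi^V(1/x_a)\Bigl(C_+\frac{B_V(x_a)}{\psi^V(x_a)}+C_-\frac{B_V(1/x_a)}{\psi^V(1/x_a)}\Bigr).
\]
For $V=L_i(z)$ this is again \eqref{test}, now with $\pi(z)=C_+(q_ix_a^{-1}-z)+C_-(q_ix_a-z)$. As above, $\pi_i'$ exists and $(C_+,C_-)$ is a multiple of $(\pi_i'(q_ix_a),-\pi_i'(q_i/x_a))$. So $c'_\eps$ is a nonzero constant times $\sgn(\eps)c'(x^\eps)$, and $t'_V(\omega^*)$ is that constant times $\psi^V(x^{-1})\cB'_V(x)$. This gives \eqref{covl}. \qed

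\begin{thebibliography}{JKKMW}
\bibitem[AO]{AO} M. Aganagic, A. Okounkov, \emph{Quasimap counts and Bethe eigenfunctions}, Mosc. Math. J. 17 (2017).
\bibitem[AV]{AV} A. Appel, B. Vlaar, \emph{Trigonometric K-matrices for finite-dimensional representations of quantum affine algebras}, arXiv:2203.16503.
\bibitem[Be]{Be} J. Beck, \emph{Braid group action and quantum affine algebras}, Comm. Math. Phys. 165 (1994).
\bibitem[BR]{BR} S. Belliard, E. Ragoucy, \emph{Nested Bethe ansatz for `all' open spin chains with diagonal boundary conditions}, arXiv:0902.0321.
\bibitem[CP]{CP} V. Chari, A. Pressley, \emph{Minimal affinizations of representations of quantum groups: the simply laced case}, J. Algebra 184 (1996).
\bibitem[Ch]{Ch} I. Cherednik, \emph{Quantum Knizhnik-Zamolodchikov equations and affine root systems}, Comm. Math. Phys. 150 (1992).
\bibitem[Da]{Da} I. Damiani, \emph{La $R$-matrice pour les alg\`ebres quantiques de type affine non tordu}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998).
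\bibitem[En]{En} B. Enriquez, \emph{On correlation functions of Drinfeld currents and shuffle algebras}, Transform. Groups 5 (2000).
\bibitem[EKP]{EKP} B. Enriquez, S. Khoroshkin, S. Pakuliak, \emph{Weight functions and Drinfeld currents}, Comm. Math. Phys. 276 (2007).
\bibitem[EFK]{EFK} P. Etingof, I. Frenkel, A. Kirillov, \emph{Lectures on representation theory and Knizhnik-Zamolodchikov equations}, Amer. Math. Soc., 1998.
\bibitem[FH]{FH} E. Frenkel, D. Hernandez, \emph{Baxter's relations and spectra of quantum integrable models}, Duke Math. J. 164 (2015).
\bibitem[FR]{FR} E. Frenkel, N. Reshetikhin, \emph{The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal W$-algebras}, Contemp. Math. 248 (1999).
\bibitem[GZ]{GZ} S. Ghoshal, A. Zamolodchikov, \emph{Boundary $S$ matrix and boundary state in two-dimensional integrable quantum field theory}, Internat. J. Modern Phys. A 9 (1994).
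\bibitem[GP]{GP} T. Gombor, B. Pozsgay, \emph{On factorized overlaps: algebraic Bethe ansatz, twists, and separation of variables}, Nuclear Phys. B 967 (2021).
\bibitem[He]{He} D. Hernandez, \emph{Stable maps, Q-operators and category $\mathcal O$}, Represent. Theory 26 (2022).
\bibitem[JKKMW]{JKKMW} M. Jimbo, R. Kedem, H. Konno, T. Miwa, R. Weston, \emph{Difference equations in spin chains with a boundary}, Nuclear Phys. B 448 (1995).
\bibitem[KT]{KT} S. Khoroshkin, V. Tolstoy, \emph{The universal $R$-matrix for quantum untwisted affine Lie algebras}, Funct. Anal. Appl. 26 (1992).
\bibitem[KQ]{KQ} T. Kojima, Y.-H. Quano, \emph{Difference equations for the higher rank XXZ model with a boundary}, arXiv:nlin/0001038.
\bibitem[Mi]{Mi} K. Mimachi, \emph{A solution of the quantum Knizhnik-Zamolodchikov equation of type $C_n$}, Comm. Math. Phys. 197 (1998).
\bibitem[Mo]{Mo} K. Motegi, \emph{Type $B$- and $C$- trigonometric weight functions}, arXiv:2610.15344.
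\bibitem[RSV1]{RSV1} N. Reshetikhin, J. Stokman, B. Vlaar, \emph{Boundary quantum Knizhnik-Zamolodchikov equations and Bethe vectors}, arXiv:1305.1113.
\bibitem[RSV2]{RSV2} N. Reshetikhin, J. Stokman, B. Vlaar, \emph{Boundary quantum Knizhnik-Zamolodchikov equations and fusion}, arXiv:1404.5492.
\bibitem[RSV3]{RSV3} N. Reshetikhin, J. Stokman, B. Vlaar, \emph{Integral solutions to boundary quantum Knizhnik-Zamolodchikov equations}, arXiv:1602.08457.
\bibitem[Sk]{Sk} E. Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A 21 (1988).
\bibitem[St]{St} J. Stokman, \emph{Connection problems for quantum affine KZ equations and integrable lattice models}, arXiv:1410.4383.
\bibitem[SV]{SV} J. Stokman, B. Vlaar, \emph{Koornwinder polynomials and the XXZ spin chain}, J. Approx. Theory 197 (2015).
\bibitem[TV1]{TV1} V. Tarasov, A. Varchenko, \emph{Jackson integral representations for solutions of the quantized Knizhnik-Zamolodchikov equation}, St. Petersburg Math. J. 6 (1995).
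\bibitem[TV2]{TV2} V. Tarasov, A. Varchenko, \emph{Geometry of $q$-hypergeometric functions, quantum affine algebras and elliptic quantum groups}, Ast\'erisque 246 (1997).
\bibitem[Y]{Y} C. Young, \emph{Quantum loop algebras and $\ell$-root operators}, Transform. Groups 20 (2015).
\end{thebibliography}

\end{document}
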